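\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strong solutions for stochastic Keller-Segel]{The 2-D stochastic Keller-Segel particle model: strong existence and pathwise uniqueness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the planar Keller-Segel particle system has a strong and pathwise unique solution through binary collisions, up to the first collision of three particles. This holds for every attraction strength at which a colliding pair separates again. In particular there is a unique global strong solution when $N\geq3$ and $\chi\leq4(1-\frac1{N-1})$, and when $N=2$ and $\chi<4$. Uniqueness was known in law, and P. Cattiaux and L. P\'ed\`eches expected that no strong solution exists.
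\end{abstract}

\maketitle

\section{\bf Introduction and main results.}

The parabolic-elliptic Keller-Segel equation describes cells which diffuse in the plane and attract each other. With $K(u)=u/|u|^2$, $K(0)=0$ and $\chi>0$, it reads
$$\partial_t\mu_t=\Delta\mu_t+\chi\,\nabla\cdot\big((K*\mu_t)\,\mu_t\big).$$
If $\mu_0$ is a probability density with finite entropy and second moment, there is a global solution for $\chi<4$ and blow-up for $\chi>4$, see \cite{BDP}. The associated particle system is
\begin{equation}\label{sys}
dX^i_t=\sqrt2\,dB^i_t-\frac\chi N\sum_{j\neq i}K(X^i_t-X^j_t)\,dt,\qquad i=1,\dots,N,
\end{equation}
where the $B^i$ are independent planar Brownian motions.

Pairs of particles collide with positive probability for every $\chi>0$ \cite{FJ}. When a pair separates, it has forgotten the direction from which it came. This note asks whether the new direction requires extra randomness, or whether the whole path is a function of $X_0$ and $B$.
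\medskip

The theory of weak solutions is now well developed. Fournier and Jourdain \cite{FJ} built one for $\chi<N$ up to the first triple collision. For $N\geq3$ they showed that this collision never occurs if and only if $\chi\leq4(1-\frac1{N-1})$, and for $N=2$ they proved uniqueness in law. Cattiaux and P\'ed\`eches \cite{CP} obtained existence and uniqueness in law for $N\geq4$ and $\chi<4(1-\frac1{N-1})$, from any configuration with at most one coinciding pair. Fournier and Tardy \cite{FT} constructed the process up to blow-up with Dirichlet forms. Recently Tardy \cite{T} proved existence and uniqueness in law up to blow-up from every admissible configuration, for $\chi<2N/3$ outside a discrete set of parameters.

Much less is known about strong solutions. In \cite[Section 2.5.3 of the arXiv version]{CP} the authors write that they believe there is none after a collision. According to \cite[Section 1.6]{T}, strong existence is known only for very small coupling, the reference being Kinzebulatov's work \cite{Kin} on form-bounded interactions. The general theorems of \cite{KR,RZ,LZ} do not apply to \eqref{sys}, since $K$ is not locally square integrable. At a scale invariant singularity, pathwise uniqueness can indeed fail: see \cite{BB} for reflected Brownian motion at a corner, and \cite{LZ} for a critical drift with uniqueness in law but no strong solution.
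\medskip

Let $E\subset(\R^2)^N$ be the open set of configurations in which no three particles are at the same place. We call a solution of \eqref{sys} \emph{classical} if all the $K(X^i-X^j)$ are locally integrable in time and \eqref{sys} holds in integral form. This is too much to ask when $\chi\geq N$, so we use a weaker notion.

\begin{definition}\label{defsol}
Let $B$ be a Brownian motion for a filtration satisfying the usual conditions, and let $\tau>0$ be a predictable stopping time. A continuous adapted process $(X_t)_{t<\tau}$ with values in $E$ is a solution of \eqref{sys} if, almost surely:
\begin{itemize}
\item[(S1)] for Lebesgue almost every $t<\tau$, the $N$ positions are distinct;
\item[(S2)] for every $I\subset\{1,\dots,N\}$ and every interval $[s,t]\subset[0,\tau)$ during which no particle of $I$ meets a particle outside $I$,
$$\sum_{i\in I}(X^i_t-X^i_s)=\sqrt2\sum_{i\in I}(B^i_t-B^i_s)-\frac\chi N\sum_{i\in I,\,j\notin I}\int_s^tK(X^i_r-X^j_r)\,dr .$$
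\end{itemize}
\end{definition}

Every classical solution in $E$ is a solution. Indeed (S2) holds because $K$ is odd, and (S1) follows from the occupation times formula for a coordinate of $X^i-X^j$. Here is our main result.

\begin{theorem}\label{main}
Let $N\geq2$ and $0<\chi<2N$. Let $B$ be a Brownian motion and $X_0$ an $\mathcal F_0$-measurable random variable with values in $E$. There is a solution $(X_t)_{t<\xi}$ of \eqref{sys} starting from $X_0$ with the following properties.
\begin{enumerate}
\item It is strong: $(X,\xi)$ is adapted to the completed filtration generated by $X_0$ and $B$.
\item It is pathwise unique: if $(X'_t)_{t<\tau}$ is any solution with the same $X_0$ and $B$, then almost surely $\tau\leq\xi$ and $X'=X$ on $[0,\tau)$.
\item It is classical if $\chi<N$.
\item If $N=2$, or if $N\geq3$ and $\chi\leq4(1-\frac1{N-1})$, then $\xi=\infty$ almost surely. Otherwise, almost surely $\xi<\infty$ and the infimum over $t<\xi$ of the smallest diameter of three particles is $0$.
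\end{enumerate}
\end{theorem}

The new assertions are (1) and (2); the threshold in (4) is that of \cite{FJ,CP}. The theorem upgrades the well-posedness result of \cite{CP} from weak to strong on its whole range, and disproves the belief recalled above. For each subcritical $\chi<4$, it gives a unique global strong solution as soon as $N\geq(8-\chi)/(4-\chi)$. The bound $\chi<2N$ is the natural limit. The distance within an isolated pair is a Bessel process of dimension $2-\chi/N$, and for $\chi\geq2N$ it does not leave $0$. We say nothing about what happens after a collision of three or more particles; see Remark \ref{open}.
\medskip

The proof rests on a Lyapunov function for two copies of a pair driven by the same noise, built in Section \ref{sectwo}. It exists because a certain constant $q$ exceeds $1/2$, which we deduce from a monotonicity property and an exact Green identity. Section \ref{secbuild} shows that the other particles do not destroy this estimate, and constructs the solution.

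\section{\bf Study of the two-point motion.}\label{sectwo}

Throughout the paper $a=\chi/(2N)\in(0,1)$. The letters $c,C$ denote positive constants which may change from line to line, and $\varphi\asymp\psi$ means $c\psi\leq\varphi\leq C\psi$.

If the other particles are ignored, $D=(X^1-X^2)/2$ solves $dD=dW-aK(D)\,dt$, where $W$ is a planar Brownian motion. Two solutions driven by the same $W$ have the generator
$$\cA=\tfrac12\,\nabla^+\!\cdot\nabla^+-aK(u)\cdot\nabla_u-aK(u')\cdot\nabla_{u'},\qquad \nabla^+=\nabla_u+\nabla_{u'},$$
for $u,u'\in\R^2\setminus\{0\}$. We write
$$\rho=|u-u'|,\qquad R=(|u|^2+|u'|^2)^{1/2}.$$

\begin{proposition}\label{lyap}
There are $\kappa\in(2a,2)$ and a smooth function $f$ on $\{u\neq u'\}$, homogeneous of degree $\kappa$, such that, with $p=\kappa/4$:
\begin{itemize}
\item[(a)] $f\asymp\rho^pR^{3p}$;
\item[(b)] $|\nabla f|\leq Cf/\rho$ and $|\nabla^+f|\leq Cf/R$;
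\item[(c)] $\cA f\leq-cf/R^2$ when $u,u'\neq0$;
\item[(d)] $f$ is a smooth function of $(|u|^2,u')$ on $\{|u|<c|u'|\}$, and of $(u,|u'|^2)$ on $\{|u'|<c|u|\}$.
\end{itemize}
\end{proposition}

The essential point is $\kappa>2a$. We shall see that $|D_t|^{\kappa-2}$ is then integrable in time, so that It\^o's formula for $f$ has no extra term at the origin.

\subsection{Reduction to a cylinder.}
Identify $\R^2$ with $\mathbb C$ and write $u'/u=e^{x+i\theta}$. The point $z=(x,\theta)$ lies on the cylinder $\cC=\R\times(\R/2\pi\mathbb Z)$, and the diagonal $u=u'$ corresponds to $o=(0,0)$. Let $|z|$ be the distance from $z$ to $o$, and set
$$P=\frac{\sinh x}{\cosh x-\cos\theta},\qquad Q=\frac{\sin\theta}{\cosh x-\cos\theta},\qquad \cL=\partial_x^2+\partial_\theta^2-2aQ\,\partial_\theta-a^2 .$$
The vector $(P,Q)$ is the gradient of $\log(\cosh x-\cos\theta)$, which is harmonic on $\cC\setminus\{o\}$. Hence
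\begin{equation}\label{PQ}
\Delta P=0,\qquad \partial_xP+\partial_\theta Q=0 .
\end{equation}
Since the zero order coefficient of $\cL$ is negative, $\cL$ satisfies the maximum principle. We use standard elliptic estimates freely \cite{GT}.

\begin{lemma}\label{conj}
Let $g\in C^2(\cC\setminus\{o\})$, $n=(|u||u'|)^a$ and $\Gamma=\rho^2/(|u||u'|)^2$. Then
$$\cA(ng)=\tfrac12\,\Gamma\,n\,\cL g,\qquad |\nabla^+(ng)|\leq n\Big(a\big(\tfrac1{|u|}+\tfrac1{|u'|}\big)|g|+\sqrt\Gamma\,|\nabla g|\Big).$$
\end{lemma}

\begin{proof}
Run the diffusion with generator $\cA$ away from $\{uu'=0\}$, and put $\alpha=1/u$, $\alpha'=1/u'$. Then $|\alpha'-\alpha|^2=\Gamma=2(\cosh x-\cos\theta)/(|u||u'|)$. Since $K(u)=1/\bar u$, we have $d\log u=\alpha\,dW-a|\alpha|^2dt$, and likewise for $u'$. Therefore
\begin{align*}
d(x+i\theta)&=(\alpha'-\alpha)\,dW-a(|\alpha'|^2-|\alpha|^2)\,dt,\\
dn/n&=a\,\mathrm{Re}\big((\alpha+\alpha')\,dW\big)-\tfrac12a^2\,\Gamma\,dt,\\
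d\langle n,x+i\theta\rangle/n&=a(\alpha'-\alpha)(\bar\alpha+\bar\alpha')\,dt=a\big(|\alpha'|^2-|\alpha|^2-i\,\Gamma Q\big)\,dt .
\end{align*}
In the drift of $ng$ the terms in $\partial_xg$ cancel, which gives the identity. The inequality is read off the martingale part.
\end{proof}

\subsection{A strict supersolution.}
We shall glue supersolutions with a smoothed minimum. For $\nu>0$, choose a smooth, concave, nondecreasing function $\vartheta$ with $\vartheta(s)=s$ on $[0,1]$ and $\vartheta$ constant on $[1+\nu,\infty)$. Put $m_\nu(g,\tilde g)=\tilde g\,\vartheta(g/\tilde g)$. This function is concave and homogeneous of degree one. Its two partial derivatives are nonnegative and do not vanish together. So, for positive $g$ and $\tilde g$,
\begin{equation}\label{min}
\cL g<0\ \text{ and }\ \cL\tilde g<0\quad\Longrightarrow\quad\cL\,m_\nu(g,\tilde g)<0 .
\end{equation}

\begin{lemma}\label{barrier}
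There is a smooth positive function $\Psi$ on $\cC\setminus\{o\}$, even in $x$, such that $\cL\Psi<0$, $\Psi=C_0/\cosh(ax)$ for $|z|\geq1$ with some constant $C_0$, and near $o$
\begin{equation}\label{nearo}
\Psi\asymp|z|^{a/2},\qquad|\nabla\Psi|\leq C|z|^{a/2-1},\qquad\cL\Psi\leq-c|z|^{a/2-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=1+2a$, $\gamma=a/4$, $V=\beta x^2+\theta^2$ and $\psi=V^\gamma$. Near $o$ we have $Q=2\theta/|z|^2+O(|z|)$ and $V\geq|z|^2$, so
$$\cL\psi\leq2\gamma V^{\gamma-2}\big[\beta(1-\beta+2\gamma\beta)\,x^2+(\beta-1+2\gamma-4a)\,\theta^2\big]+O(|z|^{2\gamma}).$$
The two parentheses equal $-a(\frac32-a)$ and $-\frac32a$. Hence $\psi$ satisfies \eqref{nearo} on $\{0<|z|\leq r_0\}$ for some $r_0<1$.

Moreover $\cL(1/\cosh ax)=-2a^2/\cosh^3(ax)<0$. Take $C$ with $C\psi\geq2$ on $\{r_0/2\leq|z|\leq r_0\}$. Define $\Psi=m_1(C\psi,1/\cosh ax)$ for $|z|\leq r_0$, and $\Psi=\vartheta(2)/\cosh(ax)$ elsewhere. Then $\Psi=C\psi$ near $o$, and \eqref{min} applies.
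\end{proof}

\subsection{A monotone solution.}

\begin{lemma}\label{lemh}
There is a continuous function $h$ on $\cC$, even in $x$ and in $\theta$, which is smooth and solves $\cL h=0$ outside $o$, and such that:
\begin{itemize}
\item[(i)] $h(o)=1$ and $0\leq h\leq e^{-a|x|}$;
\item[(ii)] near $o$, $1-h\leq C|z|^{a/2}$ and $|\nabla h|\leq C|z|^{a/2-1}$; for $|x|\geq1$, $|\nabla h|\leq Ce^{-a|x|}$;
\item[(iii)] $\theta\mapsto h(x,\theta)$ is nonincreasing on $[0,\pi]$;
\item[(iv)] $e^{a|x|}h(x,\theta)$ converges to a constant $q$ as $|x|\to\infty$, uniformly in $\theta$. The mean $h_0(x)$ of $h(x,\cdot)$ satisfies $e^{ax}h_0'(x)\to-aq$ as $x\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Solve $\cL h^{(k)}=0$ on $\{|z|>1/k,\ |x|<k\}$, with boundary values $1$ on $|z|=1/k$ and $0$ on $|x|=k$. The solution is even in both variables. Comparison with the two solutions $e^{\pm ax}$ gives $0\leq h^{(k)}\leq e^{a/k}e^{-a|x|}$. Since $\cL(1-h^{(k)})=-a^2$, comparison with a large multiple of $\Psi$ on $\{1/k<|z|<r_0\}$ gives $1-h^{(k)}\leq C\Psi$ there, with $C$ independent of $k$.

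A subsequence converges in $C^2_{loc}(\cC\setminus\{o\})$. Its limit $h$ satisfies (i) and the first bound in (ii). For the gradient near $o$, apply the interior estimate to the solution $\cosh(ax)-h=O(|z|^{a/2})$ on the disc of centre $z$ and radius $|z|/2$. After rescaling to a unit disc the coefficients are uniformly bounded, because $|Q|\leq C/|z|$. For $|x|\geq1$, apply it to $h$ on discs of radius $1/2$.

For (iii) we double the angular variable, as in the classical method of Kru\v zkov. Suppose that
$$M=\sup\{h(x,\theta_2)-h(x,\theta_1):\ x\in\R,\ 0\leq\theta_1\leq\theta_2\leq\pi\}>0 .$$
By (i) the supremum is attained, at a point with $\theta_1<\theta_2$ and $(x,\theta_1)\neq o$. Since $h$ is even about $\theta=0$ and about $\theta=\pi$, this point is an unconstrained local maximum in $(x,\theta_1,\theta_2)$. Thus $\partial_\theta h$ vanishes at $(x,\theta_1)$ and at $(x,\theta_2)$, and $\Delta h(x,\theta_2)\leq\Delta h(x,\theta_1)$. Subtracting the two equations gives $a^2M\leq0$, a contradiction.

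For (iv), note that $\Delta h-a^2h=2aQ\,\partial_\theta h=O(e^{-(1+a)x})$ as $x\to+\infty$. The Fourier coefficients $h_j(x)$ of $h(x,\cdot)$ are thus bounded solutions of
$$h_j''-(j^2+a^2)h_j=O(e^{-(1+a)x}).$$
By variation of constants, $e^{ax}h_j\to0$ for $j\neq0$, while $e^{ax}h_0$ has a limit $q$ and $e^{ax}h_0'\to-aq$. By (ii) the functions $e^{ax}h(x,\cdot)$ are uniformly Lipschitz, so they converge uniformly to $q$.
\end{proof}

\subsection{The key inequality.}

\begin{lemma}\label{key}
We have
$$2q-1=-\frac1{2\pi}\int_\cC P\sinh(ax)\;Q\,\partial_\theta h\;dx\,d\theta\;>\;0 .$$
\end{lemma}

\begin{proof}
Put $g_0=\cosh(ax)-h$, so that $\Delta g_0=a^2g_0+2aQ\,\partial_\theta g_0$. Introduce
$$\omega=\cosh(ax)+P\sinh(ax),\qquad J=\omega\nabla g_0-g_0\nabla\omega-2aQ\cosh(ax)\,g_0\,e_\theta ,$$
where $e_\theta$ is the unit vector in the direction $\theta$. By \eqref{PQ}, $\Delta\omega=a^2\omega-2a\cosh(ax)\,\partial_\theta Q$. Hence
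\begin{align*}
\operatorname{div}J&=2a\,\omega Q\,\partial_\theta g_0+2a\cosh(ax)\,g_0\,\partial_\theta Q-2a\cosh(ax)\,\partial_\theta(Qg_0)\\
&=2aP\sinh(ax)\,Q\,\partial_\theta g_0 .
\end{align*}
This is nonnegative, since $P\sinh(ax)\geq0$ and $Q\,\partial_\theta g_0=-Q\,\partial_\theta h\geq0$ by Lemma \ref{lemh}(iii).

We integrate over $\{|z|>\eps,\ |x|<L\}$. Near $o$, $\omega$ is bounded and $|\nabla\omega|+|Q|\leq C/|z|$. So $|J|\leq C|z|^{a/2-1}$, and the flux through $|z|=\eps$ tends to $0$.

For $x>0$, write $\omega=e^{ax}+(P-1)\sinh(ax)$, where $P-1=2\sum_{j\geq1}e^{-jx}\cos j\theta$. The second part of $\omega$ has mean zero in $\theta$, so it contributes no flux against $\cosh(ax)$. Against $h$ it contributes $O(e^{-x})$. The flux through $x=L$ is therefore
$$2\pi e^{aL}\big[a\sinh(aL)-h_0'(L)-a\cosh(aL)+ah_0(L)\big]+O(e^{-L}),$$
which tends to $2\pi a(2q-1)$. The outward flux through $x=-L$ is the same by symmetry. This proves the identity.

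If the integral were zero, $h$ would not depend on $\theta$. It would then reach its maximum $1$ at $(0,\pi)$, where $\Delta h=a^2>0$. This is impossible.
\end{proof}

\subsection{Back to the two-point motion.}

\begin{proof}[Proof of Proposition \ref{lyap}]
Let $g_1=\cosh(ax)-h+\eps\Psi$, with $\eps>0$ so small that $c_1=2q-1-4\eps C_0>0$. On $\cC\setminus\{o\}$ we have $g_1>0$ and $\cL g_1<0$, and $g_1$ satisfies \eqref{nearo}. As $|x|\to\infty$, uniformly in $\theta$,
$$g_1=\tfrac12e^{a|x|}\big(1-(c_1+o(1))\,e^{-2a|x|}\big).$$
We now modify $g_1$ at infinity. For $x\neq0$, the function $g_\infty=\frac12e^{a|x|}(1-e^{-2|x|})$ satisfies $\cL g_\infty=-2(1-a)e^{(a-2)|x|}<0$. The ratio $g_1/g_\infty$ tends to $1$. It is smaller than $1$ for large $|x|$, because $c_1>0$ and $a<1$.

Choose $x_0>1$ and $c_2<1$ with $g_1<c_2g_\infty$ on $|x|=x_0$, and then $\nu>0$ with $c_2(1+\nu)<1$. Define
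$$g=g_1\ \text{ for }|x|\leq x_0,\qquad g=m_\nu(g_1,c_2g_\infty)\ \text{ for }|x|\geq x_0 .$$
Outside $o$, $g$ is smooth and positive, and $\cL g<0$ by \eqref{min}. It satisfies \eqref{nearo}, and it is a constant multiple of $g_\infty$ for $|x|\geq x_1$, for some $x_1$.

Set $f_0=(|u||u'|)^ag$, which is homogeneous of degree $2a$. On $\{x\geq x_1\}$, that is for $|u|\leq e^{-x_1}|u'|$, Lemma \ref{conj} gives
$$f_0=C\,|u'|^{2a-2}\big(|u'|^2-|u|^2\big),\qquad\cA f_0=-2C(1-a)\,\rho^2\,|u'|^{2a-4}.$$
The same holds on $\{x\leq-x_1\}$ with $u$ and $u'$ exchanged. So $f_0$ extends smoothly to $\{u\neq u'\}$ and satisfies (d).

We claim that $f_0$ satisfies (a), (b) and (c) with $p=a/2$. By homogeneity we may assume $R=1$. Near the diagonal we have $|u|\asymp|u'|\asymp1$ and $|z|\asymp\rho\asymp\sqrt\Gamma$, so the claim follows from \eqref{nearo} and Lemma \ref{conj}. For $|x|\geq x_1$ it follows from the explicit formulas above. The remaining region is compact, and there $f_0>0$ and $\cA f_0<0$.

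Finally take $f=f_0^{1+\delta}$ and $\kappa=2a(1+\delta)$. Then
$$\frac{\cA f}{f}=(1+\delta)\Big(\frac{\cA f_0}{f_0}+\frac\delta2\,\frac{|\nabla^+f_0|^2}{f_0^2}\Big)\leq-\frac{(1+\delta)(c-C\delta)}{R^2},$$
and any sufficiently small $\delta>0$ works.
\end{proof}

\section{\bf Building the strong solution.}\label{secbuild}

Fix a smooth convex function $\Theta$ on $[0,\infty)$ with $\Theta=0$ on $[0,1]$ and $\Theta(\lambda)=\lambda-2$ for $\lambda\geq3$. By convexity,
\begin{equation}\label{Theta}
0\leq\Theta'\leq1,\qquad\Theta'(\lambda)\leq\lambda\Theta'(\lambda)-\Theta(\lambda)\leq2 .
\end{equation}

\subsection{The local system.}\label{seclocal}
Let $y\in E$, and let $\{i_\ell,j_\ell\}$, $1\leq\ell\leq m$, be the pairs which coincide at $y$. They are disjoint, and $m$ may be $0$. Choose $r>0$ such that no other pair coincides on the closed ball $\bar B(y,3r)$.

Put $D^\ell=(X^{i_\ell}-X^{j_\ell})/2$. Let $Z$ collect the midpoints $(X^{i_\ell}+X^{j_\ell})/2$ and the $X^k/\sqrt2$ for unpaired $k$. Then $Y=(D^1,\dots,D^m,Z)$ is the image of $X/\sqrt2$ under an orthogonal map. Let $(W^1,\dots,W^m,W^0)$ be the image of $B$ under the same map.

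Multiply all interactions, except those inside the $m$ pairs, by a smooth function of $|X-y|^2$ which equals $1$ on $\bar B(y,2r)$ and $0$ outside $B(y,3r)$. We obtain the \emph{local system}
\begin{equation}\label{loc}
\begin{aligned}
dZ&=dW^0+b(Y)\,dt,\\
dD^\ell&=dW^\ell-aK(D^\ell)\,dt+e_\ell(Y)\,dt\quad\text{on every interval where }D^\ell\neq0,\\
D^\ell_t&\neq0\quad\text{for almost every }t,
\end{aligned}
\end{equation}
with $b$ and $e_\ell$ smooth and compactly supported. As long as $X$ stays in $\bar B(y,2r)$, \eqref{loc} is equivalent to (S1) and (S2). We consider continuous adapted solutions of \eqref{loc}, either on $[0,\infty)$ or on $[0,\tau]$ for a bounded stopping time $\tau$.

Exchanging the two particles of a pair shows that $b$ is even in each $D^k$, and that $e_\ell$ is odd in $D^\ell$ and even in $D^k$ for $k\neq\ell$. Consequently
$$|\nabla_{D^k}b|\leq C|D^k|,\qquad|e_\ell|+|\nabla_Ze_\ell|\leq C|D^\ell|,\qquad|\nabla_{D^k}e_\ell|\leq C|D^k||D^\ell|\quad(k\neq\ell).$$
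Given two points $Y$ and $Y'$, let $\rho_\ell$ and $R_\ell$ be the values of $\rho$ and $R$ at $(D^\ell,D'^\ell)$, and let
$$v=|Z-Z'|+\sum_kR_k\,\rho_k .$$
Integrating along the segment from $Y$ to $Y'$ gives
\begin{equation}\label{lip}
|e_\ell(Y)|\leq C|D^\ell|,\qquad|b(Y)-b(Y')|\leq Cv,\qquad|e_\ell(Y)-e_\ell(Y')|\leq C(\rho_\ell+R_\ell\,v).
\end{equation}

The first estimate below is of the type used in \cite{FJ}.

\begin{lemma}\label{occ}
Let $Y$ solve \eqref{loc} on $[0,\tau]$. Fix $\ell$ and omit it from the notation.
\begin{itemize}
\item[(i)] For $\gamma\in(2a,2)$, $\int_0^\tau|D_t|^{\gamma-2}dt<\infty$ almost surely.
\item[(ii)] $d|D|^2=2D\cdot dW+(2-2a+2D\cdot e)\,dt$ on $[0,\tau]$.
\item[(iii)] If $a<1/2$, the equation for $D$ holds in integral form on all of $[0,\tau]$.
\end{itemize}
\end{lemma}

\begin{proof}
By stopping we may assume that $D$ is bounded. It\^o's formula holds for $\varphi(D)$ whenever $\varphi$ is smooth and vanishes near $0$. To see this, split $[0,\tau]$ at the finitely many crossings of a small annulus around $0$.

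Let $L_0=\frac12\Delta-aK\cdot\nabla$, so that $L_0|u|^\gamma=\frac\gamma2(\gamma-2a)|u|^{\gamma-2}$. The function $\varphi_\eps=\eps\,\Theta(|u|^\gamma/\eps)$ satisfies
$$0\leq\varphi_\eps\leq|u|^\gamma,\qquad L_0\varphi_\eps\geq\Theta'(|u|^\gamma/\eps)\,L_0|u|^\gamma,\qquad|\nabla\varphi_\eps\cdot e|\leq C|u|^\gamma .$$
Take expectations and let $\eps\to0$. As $D_t\neq0$ for almost every $t$, we get
\begin{equation}\label{occbound}
\frac\gamma2(\gamma-2a)\,\E\int_0^\tau|D_t|^{\gamma-2}dt\leq\E|D_\tau|^\gamma+C\,\E\int_0^\tau|D_t|^\gamma dt .
\end{equation}
This proves (i). For (ii), use $\varphi_\eps$ with $\gamma=2$. Then $L_0\varphi_\eps$ is bounded and tends to $2-2a$ outside $0$, so dominated convergence applies. For (iii), use $u\,\Theta'(|u|/\eps)$. Its image under $L_0$ is bounded by $C/|u|$, which is integrable along the path by (i) with $\gamma=1$.
\end{proof}

\subsection{Pathwise uniqueness for the local system.}

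\begin{proposition}\label{uniq}
Two solutions $Y,Y'$ of \eqref{loc} on $[0,\tau]$, with the same Brownian motion and with $Y_0=Y'_0$, are almost surely equal.
\end{proposition}

\begin{proof}
By stopping we may assume that $Y$ and $Y'$ are bounded. Constants may depend on this bound and on that of $\tau$, but not on the parameter $\eps\in(0,1)$ below. Put
$$\eta_t=\eps+\int_0^tv_s\,ds .$$
By \eqref{lip}, $|Z_t-Z'_t|\leq C\eta_t$. We shall prove that $\eta$ tends to $0$ with $\eps$.
\smallskip

\emph{Step 1. A truncation of $f$.} Take $f,\kappa,p$ from Proposition \ref{lyap}, and note that $p<1$. Extend $f$ by $0$ on the diagonal. For a constant $\Lambda$ to be chosen, define functions of $(u,u',\eta)$ by
$$H=\Lambda\,\eta^pR^\kappa,\qquad\lambda=f/H,\qquad F=H\,\Theta(\lambda),$$
with $F=0$ when $R=0$. The function $F$ vanishes near every point of the diagonal other than the origin. So it is smooth on $\{R>0\}$, and it is homogeneous of degree $\kappa$ in $(u,u')$. By Proposition \ref{lyap}(a),
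\begin{equation}\label{ratio}
\rho/R\asymp(\Lambda\lambda)^{1/p}\,\eta ,
\end{equation}
with constants independent of $\Lambda$.

We have $|\nabla H|\leq CH/R$ and, since $\cA R^2=4-4a$, also $|\cA H|\leq CH/R^2$. Use \eqref{Theta}, Proposition \ref{lyap}(b,c), and the fact that $\lambda\leq3$ on the support of $\Theta''$. This gives
\begin{align}
\cA F&=\Theta'\cA f-(\lambda\Theta'-\Theta)\,\cA H+\frac{\Theta''}{2H}\,|\nabla^+f-\lambda\nabla^+H|^2\leq-c\,\Theta'\frac f{R^2}+C\frac H{R^2},\label{AF}\\
\partial_\eta F&=-(\lambda\Theta'-\Theta)\,\frac{pH}\eta\leq-p\,\Theta'\frac H\eta .\label{etaF}
\end{align}

Now evaluate at $(D^\ell,D'^\ell,\eta)$, and write $e=e_\ell(Y)$ and $e'=e_\ell(Y')$. We have $\nabla F=\Theta'\nabla f-(\lambda\Theta'-\Theta)\nabla H$. So by \eqref{lip} and Proposition \ref{lyap}(b),
\begin{align*}
\nabla_uF\cdot e+\nabla_{u'}F\cdot e'&\leq\Theta'\big(\nabla^+f\cdot e+\nabla_{u'}f\cdot(e'-e)\big)+CH\\
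&\leq C\,\Theta'\Big(f+\frac{fR}\rho\,v\Big)+CH .
\end{align*}
Where $\Theta'>0$ we have $\lambda\geq1$, and \eqref{ratio} gives
$$fR/\rho\leq C\Lambda^{-1/p}\lambda^{1-1/p}H/\eta\leq C\Lambda^{-1/p}H/\eta .$$
Fix $\Lambda$ so large that the term containing $v$ is at most $p\,\Theta'Hv/\eta$. It is then cancelled by $v\,\partial_\eta F$, thanks to \eqref{etaF}. Also $\Theta'f\leq F+2H$ by \eqref{Theta}, and $R$ is bounded. Together with \eqref{AF}, this yields
\begin{equation}\label{drift}
\cA F+\nabla_uF\cdot e+\nabla_{u'}F\cdot e'+v\,\partial_\eta F\leq-c\,\Theta'\frac f{R^2}+CF+C\eta^pR^{\kappa-2}.
\end{equation}
\smallskip

\emph{Step 2. It\^o's formula.} We claim that $F^\ell=F(D^\ell,D'^\ell,\eta)$ is a semimartingale, with martingale part $\int\nabla^+F\cdot dW^\ell$ and with drift equal to the left side of \eqref{drift}.

First consider $F_\delta=F\,\Theta'(R^2/\delta^2)$, which vanishes near $R=0$. By Proposition \ref{lyap}(d), near any other point it is a smooth function of $\eta$ and of one of the following:
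\begin{itemize}
\item $(u,u')$, with $u\neq0$ and $u'\neq0$;
\item $(|u|^2,u')$, with $u'\neq0$;
\item $(u,|u'|^2)$, with $u\neq0$.
\end{itemize}
In each case \eqref{loc} and Lemma \ref{occ}(ii) give It\^o's formula on the corresponding time intervals. By continuity of the paths, finitely many such intervals suffice. So the claim holds for $F_\delta$.

For fixed $\eps$, homogeneity shows that the drift of $F_\delta$ is $O(R^{\kappa-2})$ and that $|\nabla^+F_\delta|^2=O(R^{2\kappa-2})$, uniformly in $\delta$. Since $2a<\kappa<2$ and $R_\ell\geq|D^\ell|$, Lemma \ref{occ}(i) gives $\int_0^\tau R_\ell^{\kappa-2}dt<\infty$. The claim follows by dominated convergence as $\delta\to0$.

With $c$ as in \eqref{drift} and $f^\ell=f(D^\ell,D'^\ell)$, define
$$G_t=\sum_\ell\Big(F^\ell_t+c\int_0^t\Theta'(\lambda_\ell)\,\frac{f^\ell}{R_\ell^2}\,ds\Big),\qquad G^*_t=\sup_{s\leq t}G_s .$$
Then $G\geq0$ and $G_0=0$. For a continuous local martingale $M$ starting from $0$,
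\begin{equation}\label{G}
G_t\leq M_t+C\int_0^t\Big(G_s+\eta_s^p\sum_\ell R_\ell^{\kappa-2}\Big)\,ds .
\end{equation}
\smallskip

\emph{Step 3. Control of $\eta$.} If $\lambda_\ell\leq3$, then $R_\ell\rho_\ell\leq C\eta$ by \eqref{ratio}. If $\lambda_\ell\geq3$, then $\Theta'(\lambda_\ell)=1$ and $f^\ell\leq3F^\ell$. Since $f^{1/p}\asymp\rho R^3$, in this case
$$R_\ell\,\rho_\ell\leq C\,\frac{(f^\ell)^{1/p}}{R_\ell^2}\leq C\,(G^*)^{1/p-1}\,\Theta'(\lambda_\ell)\,\frac{f^\ell}{R_\ell^2}.$$
Integrating in time, we find $\eta_t\leq\eps+C\int_0^t\eta_s\,ds+C(G^*_t)^{1/p}$. Gronwall's lemma gives
\begin{equation}\label{eta}
\eta_t^p\leq C(\eps^p+G^*_t).
\end{equation}
\smallskip

\emph{Step 4. Conclusion.} We finish with a stochastic Gronwall argument, in the spirit of \cite{Sch}. By \eqref{G} and \eqref{eta},
$$G_t\leq M_t+(\eps^p+G^*_t)A_t,\qquad A_t=C\int_0^t\Big(1+\sum_\ell R_\ell^{\kappa-2}\Big)\,ds .$$
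The process $A$ is finite, continuous and independent of $\eps$. Let $\sigma$ be the minimum of $\tau$ and the first time at which $A=1/36$. Let $\sigma_k$ be the minimum of $\sigma$ and the first time at which $G=k$.

We use Lenglart's inequality \cite[Proposition IV.4.7]{RY} in the following form. If $0\leq G\leq M+V$, where $V$ is continuous, adapted and nondecreasing with $V_0=0$, then $\E(G^*_S)^{1/2}\leq3\,\E V_S^{1/2}$ for every bounded stopping time $S$. Here it gives
$$\E(G^*_{\sigma_k})^{1/2}\leq\tfrac12\big(\eps^{p/2}+\E(G^*_{\sigma_k})^{1/2}\big).$$
The expectations are finite. Letting $k\to\infty$, we obtain $\E(G^*_\sigma)^{1/2}\leq\eps^{p/2}$. By \eqref{eta},
$$\E\Big(\int_0^\sigma v_s\,ds\Big)^{p/2}\leq C\eps^{p/2}\qquad\text{for every }\eps\in(0,1).$$
Hence $v=0$ and $Y=Y'$ on $[0,\sigma]$. Restart the argument at time $\sigma$. Since $A_\tau<\infty$, almost surely finitely many restarts reach $\tau$.
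\end{proof}

\subsection{Existence for the local system.}

\begin{proposition}\label{exist}
For every bounded $\mathcal F_0$-measurable $Y_0$, the system \eqref{loc} has a solution on $[0,\infty)$ which is adapted to the completed filtration generated by $Y_0$ and $W$.
\end{proposition}

\begin{proof}
Replace $K(u)$ by $K_k(u)=u/(|u|^2+1/k)$, and let $Y^{(k)}$ be the solution of the resulting Lipschitz equation. Let $D$ denote any of its components $D^\ell$. The drift of $|D|^2$ is bounded uniformly in $k$. So all moments of $D$ are bounded on bounded time intervals, uniformly in $k$.

As in \cite{FJ}, consider $|D|^2D$. Its drift and its diffusion coefficient are bounded by $C(1+|D|^2)$, uniformly in $k$. The drift of $Z$ is bounded as well. Since $u\mapsto|u|^2u$ is a homeomorphism, Kolmogorov's criterion shows that the laws of $(Y^{(k)},W)$ are tight.

Let $(Y,W)$ be a limit point, realized as an almost sure limit by Skorokhod's theorem. Then $W$ is a Brownian motion for the filtration of $(Y,W)$. The first two lines of \eqref{loc} pass to the limit path by path, because $K_k\to K$ locally uniformly outside $0$.

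For a radial nondecreasing function $\varphi$ we have $K_k\cdot\nabla\varphi\leq K\cdot\nabla\varphi$. Hence \eqref{occbound} holds for $Y^{(k)}$, with deterministic $\tau$ and a right side bounded in $k$. By Fatou's lemma the limit spends no time at $D^\ell=0$. So a weak solution exists.

Being a solution is a measurable property of the path $(Y,W)$, so the Yamada-Watanabe argument applies; see \cite[Theorem IV.1.1]{IW} and, for general constraints, \cite{Ku}. Take two copies of the weak solution which are conditionally independent given $(Y_0,W)$. The process $W$ is still a Brownian motion for their joint filtration, so the copies agree by Proposition \ref{uniq}. Thus $Y$ is an adapted function of $(Y_0,W)$. This function gives a solution on any probability space.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

\subsubsection{Gluing the local solutions.}
Cover $E$ by countably many balls $B(y_k,r_k)$ as in Section \ref{seclocal}, and put $T_0=0$. Suppose that $X$ is defined up to a finite time $T_j$. Let $k$ be the smallest index with $X_{T_j}\in B(y_k,r_k)$. Continue $X$ by the strong solution of the $k$-th local system, up to its exit time $T_{j+1}$ from $B(y_k,2r_k)$.

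With $\xi=\lim_jT_j$, this defines a solution on $[0,\xi)$ which satisfies (1). Assertion (3) follows from Lemma \ref{occ}(i) and (iii), since $\chi<N$ means $a<1/2$.

By Lemma \ref{occ}(ii), the drift of $|X-y_k|^2$ is at most some $C_k$ during a step with index $k$. By Markov's inequality, such a step lasts at least $r_k^2/C_k$ with conditional probability at least $1/2$. By the conditional Borel-Cantelli lemma, on $\{\xi<\infty\}$ each index is used only finitely often. A path contained in a compact subset of $E$ uses only finitely many indices. Therefore
\begin{equation}\label{max}
\text{on }\{\xi<\infty\},\ \text{the set }X([0,\xi))\text{ lies in no compact subset of }E .
\end{equation}

Let $(X'_t)_{t<\tau}$ be another solution. Stop it along a sequence announcing $\tau$, and apply Proposition \ref{uniq} on each interval $[T_j,T_{j+1}]$ in turn. We get $X'=X$ on $[0,\tau\wedge\xi)$. If $\xi<\tau$, then $X([0,\xi))$ lies in the compact set $X'([0,\xi])\subset E$, which contradicts \eqref{max}. This proves (2).

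\subsubsection{The lifetime.}
Assertion (4) is essentially in \cite{FJ,CP}. We give the squared Bessel argument for our class of solutions and initial conditions.

If $N=2$, the system is \eqref{loc} with $b=e_1=0$ on the whole space, so $\xi=\infty$. Let $N\geq3$. By Lemma \ref{occ}(ii), applied during each step,
$$d|X|^2=2\sqrt2\,X\cdot dB+\big(4N-\chi(N-1)\big)\,dt .$$
So $X$ is bounded on $[0,\xi\wedge T)$ for every $T$. By \eqref{max}, $\xi<\infty$ then forces the smallest diameter of three particles to have infimum $0$.

For a set $I$ of $k\geq3$ particles with barycentre $\bar X^I$, put
$$S_I=\sum_{i\in I}|X^i-\bar X^I|^2,\qquad\delta(k)=(k-1)(2-ka).$$
We have $S_I>0$ on $[0,\xi)$. When $k=N$, the same computation shows that $S_I/2$ is a squared Bessel process of dimension $\delta(N)$ up to time $\xi$. If $\chi>4(1-\frac1{N-1})$, then $\delta(N)<2$. Such a process reaches $0$ in finite time \cite[Chapter XI]{RY}, so $\xi<\infty$.

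Assume now that $\chi\leq4(1-\frac1{N-1})$. Then $\delta(N)\geq2$. Moreover $a\leq\frac{2(N-2)}{N(N-1)}\leq\frac13$, so $\delta(3)\geq2$ and the solution is classical. By concavity, $\delta(k)\geq2$ for all $3\leq k\leq N$. It\^o's formula gives $d\langle S_I\rangle=8S_I\,dt$, and the drift of $S_I$ is $2\delta(k)-U_I$, where
$$U_I=\frac{2\chi}N\sum_{i\in I,\,j\notin I}(X^i-\bar X^I)\cdot\big(K(X^i-X^j)-K(\bar X^I-X^j)\big).$$
Here we used $\sum_{i\in I}(X^i-\bar X^I)=0$.

Fix $T$. We show by descending induction on $k$ that $\inf_{t<\xi\wedge T}S_I>0$ almost surely. Let $\sigma_\eps$ be the minimum of $\xi\wedge T$ and the first time at which $S_J\leq\eps$ for some $J$ with $|J|=k+1$. For $k=N$ take $\sigma_\eps=\xi\wedge T$. By the induction hypothesis, almost surely $\sigma_\eps=\xi\wedge T$ for small $\eps$.

We have $S_{I\cup\{j\}}=S_I+\frac k{k+1}|X^j-\bar X^I|^2$. So there is $\eps'>0$ such that, before $\sigma_\eps$ and when $S_I\leq\eps'$, the other particles stay at distance at least $c$ from the convex hull of those of $I$. Then $|U_I|\leq CS_I$, and the drift of $\log S_I$ is
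$$\frac{2\delta(k)-4-U_I}{S_I}\geq-C .$$
Take a smooth $\varphi\geq0$ on $(0,\infty)$, equal to $-\log$ near $0$ and to $0$ on $[\eps',\infty)$. The drift of $\varphi(S_I)$ is bounded above before $\sigma_\eps$. Hence $\varphi(S_I)+C(T-t)$ is a nonnegative local supermartingale on $[0,\sigma_\eps)$, and it is almost surely bounded there. This completes the induction.

Thus $X([0,\xi\wedge T))$ lies in a compact subset of $E$ for every $T$, and \eqref{max} gives $\xi=\infty$. \qed

\begin{remark}\label{open}
One would like strong well-posedness for every $N$, every $\chi<4$ and every initial configuration. Theorem \ref{main} gives this for $N=2$. For $N\geq3$ it leaves two cases open: initial configurations outside $E$, and the continuation after $\xi$ when $4(1-\frac1{N-1})<\chi<4$. Both concern the exit from a collision of at least three particles, where \cite{T} provides uniqueness in law. Our proof of Lemma \ref{key} uses that the directions of two copies of a pair differ by a single angle, in which $h$ is monotone. We know no substitute for larger clusters, and we do not claim that pathwise uniqueness holds there. \hfill$\diamondsuit$
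\end{remark}

\end{document}
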